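\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

{\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem*{oproblem}{Open Problem}}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sK}{\mathsf{K}}
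\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\id}{id}

\begin{document}

\begin{center}
{\Large\bf The boundary of the exotic Young graph: Central measures on infinite symplectic matrices in characteristic two}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We classify the ergodic central measures on infinite strictly triangular matrices in the symplectic Lie algebra over a finite field of characteristic two. This is a type C counterpart of the classification for general linear groups that was conjectured by Vershik and Kerov and proved by Matveev. The problem is governed by a variation of the Young graph on pairs of Young diagrams, which Kato's exotic nilpotent cone provides for every prime power $q$. We determine its minimal boundary for all $q$. The boundary consists of two sets of Thoma parameters whose row parameters are coupled: when they are interleaved into one sequence, they must satisfy $\alpha_{i+1}\le q\alpha_i$. When these inequalities are strict, we also prove a law of large numbers for the rows of both diagrams. The proof splits the branching operator into two commuting Markov operators that are defined over the field with $q^2$ elements.
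\end{abstract}

\section{Introduction}

By Thoma's theorem \cite{Th64}, the minimal boundary of the Young graph is the Thoma simplex $T$. The same simplex keeps reappearing when the graph is modified. Vershik and Nikitin \cite{VN06} found it for the Brauer and partition algebras, and Wahl \cite{Wa20} found it for the rook-Brauer algebras. For the graphs on \emph{pairs} of Young diagrams in these articles, one of two things happens. Either the diagrams are asymptotically independent and the boundary is $T\times T$, as for the walled Brauer algebras, or one diagram never grows and the boundary is $T$, as for Wahl's coupled Young graph. Here we study a graph on pairs of Young diagrams in which the coupling survives in the limit and cuts out a boundary of a different shape.

The graph comes from a question of Vershik and Kerov \cite{VK07}, \cite{GKV14}. A probability measure on infinite triangular nilpotent matrices over $\F_q$ is \emph{central} if the probability of a finite corner depends only on its conjugacy class. For the general linear groups, the ergodic central measures are once more parametrized by $T$. This is the Hall--Littlewood case of Kerov's conjecture, proved by Matveev \cite{Mat19}. Cuenca and Olshanski \cite{CO22} raised the problem of classifying invariant measures for the other classical series, and they have studied the unitary series in \cite{CO22}, \cite{CO26}. The basic obstacle is that the functions on nilpotent classes then form only a module over the Hall algebra, so that the Vershik--Kerov ring theorem no longer determines the ergodic measures. We are not aware of a previous complete classification for a symplectic series.

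In characteristic two, the nilpotent cone of the symplectic Lie algebra is in equivariant bijection with Kato's exotic nilpotent cone \cite{Ka09}, \cite{Ka11}. The latter exists over every field and its orbits are indexed by pairs $(\mu,\nu)$ of Young diagrams. Counting triangular extensions turns the set of orbits into a branching graph $\X_q$, which we call the \emph{exotic Young graph}. It is defined, and its edge multiplicities are computed, in Section \ref{sec.graph}.

Let $T_q$ be the set of all collections $\omega=(\alpha;\beta^+,\beta^-;\gamma^+,\gamma^-)$ of three nonnegative sequences and two nonnegative numbers such that $\beta^+$ and $\beta^-$ are nonincreasing,
\begin{equation}\label{eq.ineq}
\alpha_{i+2}\le\alpha_i \quad\text{and}\quad \alpha_{i+1}\le q\,\alpha_i \qquad\text{for all } i\ge1,
\end{equation}
and $\sum_i(\alpha_i+\beta_i^++\beta_i^-)+\gamma^++\gamma^-=1$. The topology of $T_q$ is described in Section \ref{subsec.proofA}.

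\begin{letterthm}\label{thm.A}
For every prime power $q$, the minimal boundary of the exotic Young graph $\X_q$ is homeomorphic to the compact space $T_q$. The harmonic function $\vp_\omega$ attached to $\omega\in T_q$ is determined by the generating series \eqref{eq.product}.
\end{letterthm}

Equivalently, $T_q$ parametrizes the extremal traces on the inductive limit algebra with Bratteli diagram $\X_q$. Without the second inequality in \eqref{eq.ineq}, we would have two unrelated sets of Thoma parameters of total mass one, as for the infinite hyperoctahedral group. That inequality couples the rows of the two diagrams, and the theorem shows that there is no such constraint on the remaining parameters.

Let $\fn_n$ be the set of strictly upper triangular matrices in $\mathfrak{sp}_{2n}(\F_q)$. Deleting the outer rows and columns maps $\fn_{n+1}$ onto $\fn_n$, and we write $\fn_\infty$ for the projective limit. A probability measure on $\fn_\infty$ is central if the mass of the cylinder over $Y\in\fn_n$ depends only on the $\Sp_{2n}(\F_q)$-conjugacy class of $Y$.

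\begin{letterthm}\label{thm.B}
Let $q$ be even. The ergodic central measures on $\fn_\infty$ are in bijection with $T_q$. The measure with parameter $\omega$ gives mass $q^{-n^2}\vp_\omega(\mu,\nu)$ to the cylinder over a matrix $Y\in\fn_n$ of type $(\mu,\nu)$.
\end{letterthm}

The uniform measure is ergodic, with $\alpha_i=(1-q^{-1})q^{1-i}$. Our last result gives the probabilistic meaning of the sequence $\alpha$. For general linear groups, laws of large numbers of this kind are due to Borodin \cite{Bo99} and to Bufetov and Petrov \cite{BP15}.

\begin{letterthm}\label{thm.C}
Let $\omega\in T_q$ and suppose that $\alpha_{i+1}<q\alpha_i$ whenever $\alpha_i>0$. Under the corresponding central measure, almost every path $(\mu(n),\nu(n))_{n\ge0}$ on $\X_q$ satisfies
\[
\lim_{n\to\infty}\frac{\mu_i(n)}{n}=\alpha_{2i-1},\qquad \lim_{n\to\infty}\frac{\nu_i(n)}{n}=\alpha_{2i}\qquad (i\ge1).
\]
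\end{letterthm}

The proof of Theorem \ref{thm.A} has two steps. In Section \ref{sec.graph}, we show that the branching operator of $\X_q$ is a convex combination of two commuting Markov operators. They act on finite $\F_{q^2}[[s]]$-modules with a marked vector and come from the two sides of the mirabolic Hall bimodule of Finkelberg, Ginzburg and Travkin \cite{FGT09}. This makes the ring theorem available again and attaches two of Matveev's specializations to every boundary point. In Section \ref{sec.boundary}, we decide which pairs of specializations occur. The main tool is a positive operator, given by transposing a presentation matrix and adding a random column, which exchanges the two sides of the bimodule. The same operator yields Theorem \ref{thm.C} in Section \ref{sec.lln}.

Several ingredients have precedents. The substitution $q\mapsto q^2$ between marked modules and the exotic cone was conjectured for intersection cohomology by Achar and Henderson \cite{AH08}; see \cite{SS14} for a proof and \cite{Ki19} for related work on the total Springer representations. Removing a pole of a generating series while preserving positivity is an idea of \cite{ASW52} that was developed further in \cite{Mat19}. For the use of Haar random matrices to realize operations on Hall--Littlewood functions, see \cite{VP21}. Matveev's theorem is an input to our proof. For odd $q$, the exotic cone differs from the nilpotent cone of $\mathfrak{sp}_{2n}$, and we do not classify the central measures on $\fn_\infty$ in that case.

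\section{Preliminaries on branching graphs and the Hall algebra}

Throughout the article, $q$ is a prime power and
\[ \tau=q^{-1},\qquad t=q^{-2},\qquad \cO=\F_{q^2}[[s]]. \]

\subsection{The minimal boundary of a branching graph}

A probability measure on the infinite paths of a branching graph is \emph{central} if all finite paths from the root $\emptyset$ to a given vertex are equally likely. The central measures form a Choquet simplex, which is identified with the simplex of tracial states on the associated inductive limit algebra. Its extreme points are the ergodic central measures, and they form the \emph{minimal boundary}; see \cite{BO16}.

Suppose that exactly $d_n$ edges lead upwards from each vertex of level $n$. Dividing the edge multiplicities by $d_n$ gives a Markov kernel $D$. Central measures then correspond to the \emph{harmonic functions}, by which we mean functions $\vp\ge0$ on the vertices with $D\vp=\vp$ and $\vp(\emptyset)=1$. A path from the root to a vertex $\kappa$ of level $n$ has probability $\vp(\kappa)/(d_0\cdots d_{n-1})$. The topology is that of pointwise convergence of $\vp$.

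\subsection{The Hall algebra and Matveev's theorem}

The finite module $M=\bigoplus_i\cO/s^{\lambda_i}$ has \emph{type} $\lambda$ and length $|M|=|\lambda|$. For a finitely generated module $W$ over a discrete valuation ring with uniformizer $s$, we call $W'_j=\dim s^{j-1}W/s^jW$ the length of its $j$-th \emph{column}. For a module of type $\lambda$, this is $\lambda'_j$.

Let $\Lambda$ be the real algebra of symmetric functions, with coproduct $\Delta$, complete symmetric functions $h_n$, power sums $p_n$ and Hall--Littlewood functions $Q_\lambda$ with parameter $t$. For a finite $\cO$-module $B$ of type $\lambda$ we put
\[ [B]=[\lambda]=t^{-n(\lambda)}Q_\lambda,\qquad n(\lambda)=\textstyle\sum_i(i-1)\lambda_i. \]
Under the identification of $\Lambda$ with the Hall algebra \cite[III.3]{Mac95}, this is the standard basis vector multiplied by $t^{|B|}\#\Aut B$. The identities of \cite[III.3--III.5]{Mac95} and Riedtmann's formula \cite{Ri94} become
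\begin{equation}\label{eq.hall}
[B_1][B_2]=\E\,[B],\qquad \Delta[B]=\sum_{N\subset B}[N]\otimes[B/N],\qquad \sum_{|B|=n}\frac{[B]}{\#\Aut B}=t^nh_n .
\end{equation}
In the first identity, $B$ is the middle term of a uniformly random class in $\Ext^1(B_1,B_2)$. Since every finite module has a composition series, it follows that
\begin{equation}\label{eq.dlambda}
[\Box]^n=\sum_{|\lambda|=n}d_\lambda[\lambda]\qquad\text{with all } d_\lambda>0.
\end{equation}

A \emph{specialization} is a unital homomorphism $\psi:\Lambda\to\R$. It is encoded by the series $H_\psi(z)=\sum_n\psi(h_n)z^n$, which is an arbitrary element of $1+z\R[[z]]$. The convolution $\chi*\psi=(\chi\otimes\psi)\Delta$ has series $H_\chi H_\psi$, and
\begin{equation}\label{eq.onerow}
\sum_{m\ge0}\psi([\cO/s^m])z^m=H_\psi(z)/H_\psi(tz).
\end{equation}
Let $\chi_c$ be the evaluation at a single variable $c$. Then
\begin{equation}\label{eq.chic}
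\chi_c([N])=(tc)^{|N|}\,\#\{b\in N:\ \cO b=N\}.
\end{equation}
Let $\Gamma_a$ be the automorphism $p_k\mapsto a^k+t^kp_k$ of $\Lambda$. From \eqref{eq.hall} and \eqref{eq.chic} we get
\begin{equation}\label{eq.Gamma}
\Gamma_a[B]=\E_{b\in B}\ a^{|\cO b|}\,[B/\cO b],\qquad H_{\psi\circ\Gamma_a}(z)=\frac{H_\psi(tz)}{1-az}.
\end{equation}

Denote by $\cE$ the set of entire functions $e^{\gamma z}\prod_j(1+\beta_jz)$ with $\gamma,\beta_j\ge0$ and $\sum_j\beta_j<\infty$.

\begin{theorem}[{Matveev \cite[Theorem 1.4]{Mat19}}]\label{thm.matveev}
A specialization $\psi$ is nonnegative on all $Q_\lambda$ if and only if
\[ H_\psi(z)=\frac{\prod_{k\ge0}E(t^kz)}{\prod_{i\ge1}(1-a_iz)} \]
for some $E\in\cE$ and some summable sequence $a_1\ge a_2\ge\dots\ge0$.
\end{theorem}

Note that the numerator again lies in $\cE$.

\section{Preliminaries on marked modules}

\subsection{Marked modules and pairs of Young diagrams}

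A \emph{marked module} $(M,v)$ is a finite $\cO$-module with a vector $v\in M$. By \cite[Proposition 2.3]{AH08} and \cite[Section 2]{Tr09}, it is isomorphic to
\begin{equation}\label{eq.normal}
\Big(\bigoplus_i\cO/s^{\mu_i+\nu_i},\ (s^{\nu_1},s^{\nu_2},\dots)\Big)
\end{equation}
for a unique pair $\kappa=(\mu,\nu)$ of Young diagrams, called its type. (The normal form is valid over any finite residue field. Indeed, $\End(M)v$ is generated as an $\End(M)$-module by a vector as in \eqref{eq.normal}, and two generators of a cyclic module over a finite ring differ by a unit.) The types $\lambda$ of $M$ and $\rho$ of $M/\cO v$ are
\[ \lambda_i=\mu_i+\nu_i,\qquad \rho_i=\nu_i+\mu_{i+1}. \]
The map $(\mu,\nu)\mapsto(\lambda,\rho)$ is a bijection onto the \emph{interlacing} pairs, that is, those with $\lambda'_j-\rho'_j\in\{0,1\}$ for all $j$. In particular, $(M,v)$ is determined by the modules $M$ and $M/\cO v$. We identify marked modules with their types and write $\emptyset$ for the zero module.

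Let $S_K(\kappa)$ be the sum of the first $K$ terms of $(\mu_1,\nu_1,\mu_2,\nu_2,\dots)$. Then $S_{2k}=\lambda_1+\dots+\lambda_k$ is the largest length of a submodule generated by $k$ elements. Likewise, $S_{2k+1}=\mu_1+\rho_1+\dots+\rho_k$ is the largest length of a submodule generated by $v$ and $k$ further elements.

\subsection{Two commuting families of random extensions}

A square matrix $A$ over $\cO$ with $\det A\neq0$ and a column $v$ present the marked module $(\coker A,v)$, which we also denote by $(A,v)$. We use the same letter $B$ for an unmarked module and for a square matrix presenting it; the transpose $B^T$ presents an isomorphic module. Stars denote independent Haar distributed blocks over $\cO$. For a function $\vp$ on marked modules, set
\[
\sL_B\vp(A,v)=\E\,\vp\left(\begin{pmatrix}B&*\\0&A\end{pmatrix},\begin{pmatrix}*\\v\end{pmatrix}\right),\qquad
\sR_B\vp(A,v)=\E\,\vp\left(\begin{pmatrix}A&*\\0&B\end{pmatrix},\begin{pmatrix}v\\0\end{pmatrix}\right).
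\]
Thus $\sL_B$ averages over the extensions $0\to B\to M^+\to M\to0$ and the lifts of $v$, while $\sR_B$ averages over the extensions $0\to M\to M^+\to B\to0$ and keeps $v$. Composing two of these operators gives a block triangular matrix with three diagonal blocks. This shows that $\sL_B$ commutes with $\sR_{B'}$ and, by \eqref{eq.hall}, that $[B]\mapsto\sL_B$ and $[B]\mapsto\sR_B$ extend to actions $f\mapsto\sL_f$ and $f\mapsto\sR_f$ of $\Lambda$. Up to normalization, this is the dual of the Hall bimodule of \cite{FGT09}. The next lemma expresses the known fact that this bimodule is free of rank one.

\begin{lemma}\label{lem.free}
The number $\sL_{[\mu]}\sR_{[\nu]}\vp(\emptyset)$ is an average of values $\vp(\kappa)$ with $S_K(\kappa)\le S_K(\mu,\nu)$ for all $K$, in which $\kappa=(\mu,\nu)$ has positive weight. Consequently, for any two specializations $\psi,\psi'$ there is a unique function $\vp$ with
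\begin{equation}\label{eq.eigen}
\vp(\emptyset)=1,\qquad \sL_f\vp=\psi(f)\vp,\qquad \sR_f\vp=\psi'(f)\vp\qquad(f\in\Lambda).
\end{equation}
Each value of $\vp$ is a polynomial in the numbers $\psi(h_n),\psi'(h_n)$.
\end{lemma}

\begin{proof}
The marked modules that occur are those having a submodule $N\ni v$ of type $\mu$ with $M/N$ of type $\nu$, and \eqref{eq.normal} is one of them. A submodule generated by $v$ and $k$ further elements meets $N$ in a module with at most $k+1$ generators, and its image in $M/N$ has at most $k$ generators. This bounds $S_{2k+1}$, and $S_{2k}$ is bounded in the same way. By this triangularity, the map sending $\vp$ to the functional $f\otimes g\mapsto\sL_f\sR_g\vp(\emptyset)$ is an isomorphism of $\Lambda\otimes\Lambda$-modules onto the dual of $\Lambda\otimes\Lambda$. The function in \eqref{eq.eigen} is the preimage of $\psi\otimes\psi'$.
\end{proof}

\begin{definition}
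We denote the function in \eqref{eq.eigen} by $\vp_{F,G}$, where
\[ F(z)=H_\psi(z),\qquad G(z)=H_{\psi'}(\tau z). \]
The pair $(F,G)$ is \emph{positive} if $\vp_{F,G}\ge0$, and $\cP$ is the set of positive pairs.
\end{definition}

By Lemma \ref{lem.free}, $\cP$ is closed under coefficientwise limits. It is also invariant under $z\mapsto cz$ for $c>0$, since this multiplies $\vp_{F,G}(M,v)$ by $c^{|M|}$.

\begin{lemma}\label{lem.cyclic}
We have $\sum_{m\ge0}\vp_{F,G}(\cO/s^m,1)\,z^m=F(z)/G(\tau z)$.
\end{lemma}

\begin{proof}
We compute $Z=\sum_{(M,v)}\vp_{F,G}(M,v)z^{|M|}/\#\Aut(M,v)$ in two ways. For every function $\vp$,
\begin{equation}\label{eq.root}
\sL_M\vp(\emptyset)=t^{|M|}\sum_{v\in M}\vp(M,v),\qquad \sR_M\vp(\emptyset)=\vp(M,0).
\end{equation}
Grouping the terms of $Z$ by $M$ and using \eqref{eq.hall} therefore gives $Z=H_\psi(z)=F(z)$.

On the other hand, the marked modules with $|\cO v|=m$ and $M/\cO v\cong B$ correspond to the $\Aut B$-orbits on $\Ext^1(B,\cO/s^m)$. The group $\Aut(M,v)$ is an extension of the stabilizer by $\Hom(B,\cO/s^m)$, which has the same order as $\Ext^1(B,\cO/s^m)$. Hence
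\[ Z=\sum_{m,B}\frac{z^{m+|B|}}{\#\Aut B}\,\sR_B\vp_{F,G}(\cO/s^m,1)=H_{\psi'}(tz)\sum_m\vp_{F,G}(\cO/s^m,1)z^m, \]
and $H_{\psi'}(tz)=G(\tau z)$.
\end{proof}

\section{The branching graph of the exotic nilpotent cone}\label{sec.graph}

\subsection{The exotic Young graph}

Let $V_n$ be the symplectic space over $\F_q$ with ordered basis $e_n,\dots,e_1,f_1,\dots,f_n$, where $\langle e_i,f_j\rangle=\delta_{ij}$ and $\langle e_i,e_j\rangle=\langle f_i,f_j\rangle=0$. An \emph{exotic pair} $(X,v)$ consists of a vector $v\in V_n$ and an endomorphism $X$ with $\langle Xu,u\rangle=0$ for all $u$. The pairs with nilpotent $X$ form the exotic nilpotent cone.

We recall its orbits \cite{Ka09}, \cite{AH08}. Letting $s$ act by $X$ makes $V_n$ an $\F_q[[s]]$-module with the nondegenerate alternating pairing $\sum_{j\ge0}\langle X^ju,u'\rangle s^{-j-1}$, valued in $\F_q((s))/\F_q[[s]]$. Such a module is an orthogonal sum of hyperbolic planes over rings $\F_q[[s]]/s^{\lambda_i}$. In each plane, $\mathrm{SL}_2$ moves the component of $v$ into the first coordinate line. Therefore $V_n$ is the hyperbolic module $N\oplus N^\vee$ for a submodule $N\ni v$. If the marked module $(N,v)$ has type $(\mu,\nu)$, then $V_n$ has type $\lambda\cup\lambda$ and its quotient by the submodule generated by $v$ has type $\lambda\cup\rho$. So $(\mu,\nu)$ is a complete invariant of the $\Sp(V_n)$-orbit, and we call it the type of $(X,v)$.

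Let $\fe_n$ be the set of exotic pairs with $X$ strictly upper triangular and $v\in\mathrm{span}(e_1,\dots,e_n)$. Choosing a composition series of $N$ shows that $\fe_n$ meets every orbit. Passing to $e_{n+1}^\perp/\F_qe_{n+1}$ gives a map $\fe_{n+1}\to\fe_n$ whose fibres have $q^{2n+1}$ elements. We write $\fe_\infty$ for the projective limit.

\begin{definition}
The \emph{exotic Young graph} $\X_q$ has as vertices of level $n$ the pairs $(\mu,\nu)$ with $|\mu|+|\nu|=n$. The number of edges from $\kappa$ to $\kappa^+$ is the number of elements of $\fe_{n+1}$ of type $\kappa^+$ over a given element of $\fe_n$ of type $\kappa$.
\end{definition}

Conjugation by $\Sp(V_n)$ shows that this number is independent of the given element. The paths from the root to $\kappa$ are as many as the elements of $\fe_n$ of type $\kappa$. Central measures on $\X_q$ thus correspond to the measures on $\fe_\infty$ whose cylinder probabilities depend only on the orbit, and these probabilities are $q^{-n^2}\vp(\kappa)$. The following bijection is due to Kato \cite{Ka11}.

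\begin{lemma}\label{lem.kato}
If $q$ is even, then $(X,v)\mapsto Y=X+\langle v,\cdot\,\rangle v$ is an $\Sp(V_n)$-equivariant bijection from the exotic pairs onto $\mathfrak{sp}(V_n)$. It maps $\fe_n$ onto $\fn_n$ and is compatible with the projections.
\end{lemma}

\begin{proof}
We have $Y\in\mathfrak{sp}(V_n)$ exactly when the form $\langle Yu,u'\rangle$ is symmetric. In characteristic two, $\langle Yu,u\rangle$ is then the square of a unique linear form $\langle v,u\rangle$, which gives the inverse map. If $Y$ is triangular, this linear form vanishes on the $e_i$, so $v$ lies in their span. For such $v$, the operator $\langle v,\cdot\,\rangle v$ is strictly upper triangular. The remaining claims are clear from the formula.
\end{proof}

\subsection{Splitting the branching operator}

The vertices of $\X_q$ are also the types of marked modules over $\cO=\F_{q^2}[[s]]$. So the Markov kernel $D$ of $\X_q$ acts on the same functions as $\sL=\sL_{[\Box]}$ and $\sR=\sR_{[\Box]}$.

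\begin{theorem}\label{thm.split}
We have $D=\dfrac{q}{q+1}\,\sL+\dfrac{1}{q+1}\,\sR$.
\end{theorem}

We prepare the proof with two lemmas. Let $W$ be a finitely generated module over $k[[s]]$, where $k$ is a finite field. Define the \emph{level} of $y\in W$ as
\[ c(y)=\min\{j\ge1:\ s^{j-1}y\in s^jW\}\in\{1,2,\dots,\infty\}. \]
It depends only on $y$ modulo $sW$ and cannot increase in a quotient of $W$. If $y$ is uniform modulo $sW$, then
\begin{equation}\label{eq.level}
\bP(c(y)\le j)=(\#k)^{-W'_j}.
\end{equation}

\begin{lemma}\label{lem.border}
Let $\Theta$ be a matrix over $k[[s]]$ and let $y$ be a column of level $c$ in $\coker\Theta$. Consider
\[ \Theta_1=\begin{pmatrix}\Theta&y\\0&s\end{pmatrix}\qquad\text{and, if $\Theta$ is alternating,}\qquad
\Theta_2=\begin{pmatrix}0&s&0\\-s&0&-y^T\\0&y&\Theta\end{pmatrix}. \]
Then the column lengths of $\coker\Theta_i$ are those of $\coker\Theta$, except that the $c$-th is larger by $i$. For $c=\infty$ they are unchanged.
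\end{lemma}

\begin{proof}
The sum of the first $j$ column lengths is the length of the cokernel modulo $s^j$. It therefore suffices to show that the order of the kernel modulo $s^j$ is multiplied by $(\#k)^i$ if $j\ge c$ and is unchanged if $j<c$. We work modulo $s^j$. The kernel of $\Theta_1$ consists of the $(u,b)$ with $sb=0$ and $\Theta u+yb=0$. A solution with $b\ne0$ exists if and only if $j\ge c$, which settles this case.

For $\Theta_2$, there is the further equation $sa=-y^Tu$. It has $\#k$ solutions $a$ if $s^{j-1}y^Tu=0$ and none otherwise. If $j\ge c$, write $s^{j-1}y=\Theta u_0$. Then $u\in ku_0+\ker\Theta$, so $s^{j-1}y^Tu=-u_0^T\Theta u=0$ because $\Theta$ is alternating. This gives the factor $(\#k)^2$. If $j<c$, then $b=0$ and $u\in\ker\Theta$. The annihilator of $\ker\Theta$ is the image of $\Theta$, which does not contain $s^{j-1}y$. Hence the condition on $u$ cuts out a subgroup of index $\#k$, and the order of the kernel is unchanged.
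\end{proof}

\begin{lemma}\label{lem.joint}
Let $(\lambda,\rho)$ be interlacing, $\delta_j=\lambda'_j-\rho'_j$ and $\theta\in[t,1]$. Add a box to a random column $c$ of $\lambda$ and to a random column $c'$ of $\rho$, where $c'=\infty$ means that $\rho$ is unchanged. Suppose that the result is always interlacing, that
\[ \bP(c\le j)=a_j:=t^{\lambda'_j},\qquad \bP(c'\le j)=b_j:=\theta\,t^{\rho'_j}, \]
and that for every $j$ one of these two events contains the other. Then
\begin{equation}\label{eq.joint}
\bP(c'\le i,\ c\le j)=\begin{cases}
b_i&\text{if } i\le j \text{ and } \delta_l=0 \text{ for some } l\in[i,j],\\
a_i&\text{if } i\le j \text{ and } \delta_l=1 \text{ for all } l\in[i,j],\\
a_j&\text{if } i\ge j \text{ and } \delta_l=1 \text{ for some } l\in[j,i],\\
b_j&\text{if } i\ge j \text{ and } \delta_l=0 \text{ for all } l\in[j,i].
\end{cases}
\end{equation}
In particular, the law of $(c,c')$ is an affine function of $\theta$.
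\end{lemma}

\begin{proof}
Comparing probabilities shows that, up to null sets, $c'\le l$ implies $c\le l$ when $\delta_l=0$, and $c\le l$ implies $c'\le l$ when $\delta_l=1$. This gives the first and third lines. If $c\ne c'$, interlacing forces $\delta_c=0$, and also $\delta_{c'}=1$ when $c'$ is finite. In the situation of the second line, $c'\le i<c\le j$ is therefore impossible. The event in question is thus $\{c'\le i,\ c\le i\}=\{c\le i\}$. The fourth line is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.split}]
We check that one step of $\sR$, $\sL$ and $D$ satisfies Lemma \ref{lem.joint} with $\theta=1$, $\theta=t$ and $\theta=\tau$, respectively. This suffices, because $\tau=\frac{q}{q+1}t+\frac1{q+1}$. The result of a step is always interlacing. In each case we use Lemma \ref{lem.border} and \eqref{eq.level}.

For $\sR$, the columns $c$ and $c'$ are the levels of a uniform element of $M$ and of its image in $M/\cO v$. So $c'\le c$ and $\theta=1$.

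For $\sL$, we transpose the presentation matrices of $M^+$ and $M^+/\cO v^+$. Then $c'$ is the level of a uniform element of $\coker\,(A\ v)^T\cong\cO\oplus M/\cO v$, whose column lengths are $\rho'_j+1$. Moreover, $c$ is the level of its image in $\coker A^T\cong M$. So $c\le c'$ and $\theta=t$.

For $D$, we work over $\F_q[[s]]$. Let $J$ be the Gram matrix of $V_n$. The alternating matrix $\Xi=J(s-X)$ and the column $\xi=Jv$ present $(V_n,v)$. Put
\[ \widehat\Xi=\begin{pmatrix}\Xi&\xi\\-\xi^T&0\end{pmatrix},\qquad \widehat V=\coker\widehat\Xi,\qquad W=\coker\,(\Xi\ \xi). \]
The column lengths of $V_n$ and $W$ are $2\lambda'_j$ and $\lambda'_j+\rho'_j$. Those of $\widehat V$ are odd, since $\widehat\Xi$ is alternating of odd size. They exceed those of $W$ by $0$ or $1$, since $W$ is the quotient of $\widehat V$ by the last basis vector. Hence $\widehat V'_j=2\rho'_j+1$.

For the elements of $\fe_{n+1}$ over $(X,v)$, list $e_{n+1},f_{n+1}$ first. The new matrix $\widehat\Xi$ is then the matrix $\Theta_2$ of Lemma \ref{lem.border}, built from the old one and an arbitrary $y\in\F_q^{2n+1}$. The new $\Xi$ arises by deleting its last row and column. Thus $c'$ is the level of $y$ in $\widehat V$, and $c$ is the level in $V_n$ of $y$ without its last entry. It follows that
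\[ \bP(c\le j)=q^{-2\lambda'_j},\qquad \bP(c'\le j)=q^{-2\rho'_j-1}. \]
Both events imply that the common image of these two vectors in $W$ has level at most $j$. That event has probability $q^{-\lambda'_j-\rho'_j}$, so it coincides with one of the two. They are therefore nested, and $\theta=\tau$.
\end{proof}

Formula \eqref{eq.joint} with $\theta=\tau$, multiplied by $q^{2n+1}$, describes all edge multiplicities of $\X_q$. We can now run the argument of the Vershik--Kerov ring theorem, see \cite{BO16}. As $[\Box]=(1-t)h_1$, Theorem \ref{thm.split} gives
\begin{equation}\label{eq.Deigen}
D\vp_{F,G}=(1-\tau)\big(F'(0)+G'(0)\big)\,\vp_{F,G}.
\end{equation}

\begin{corollary}\label{cor.ring}
The minimal boundary of $\X_q$ consists of the functions $\vp_{F,G}$ with $(F,G)\in\cP$ and $(1-\tau)(F'(0)+G'(0))=1$.
\end{corollary}

\begin{proof}
Let $\vp$ be extreme. By Theorem \ref{thm.split} and \eqref{eq.dlambda}, the kernels $\sL_B$ and $\sR_B$ commute with $D$ and are bounded by a multiple of $D^{|B|}$. So $\sL_B\vp$ and $\sR_B\vp$ are nonnegative, $D$-invariant and bounded by a multiple of $\vp$. They are therefore proportional to $\vp$, and \eqref{eq.eigen} holds.

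Conversely, write a harmonic function $\vp_{F,G}$ as an average of extreme ones $\vp'$. For $u\in\Lambda\otimes\Lambda$, the random variable $u\vp'(\emptyset)$ has variance zero, because $u\mapsto u\vp'(\emptyset)$ and its average are both multiplicative. By Lemma \ref{lem.free}, $\vp'=\vp_{F,G}$ almost surely.
\end{proof}

\section{The boundary of the exotic Young graph}\label{sec.boundary}

It remains to find the positive pairs. Taking logarithms shows that a pair $(F,G)$ is determined by the two ratios $F(z)/G(\tau z)$ and $G(z)/F(\tau z)$, and that these can be prescribed arbitrarily.

\begin{theorem}\label{thm.positive}
A pair $(F,G)$ is positive if and only if
\begin{equation}\label{eq.product}
\frac{F(z)}{G(\tau z)}=E_+(z)\prod_{i\ge1}\frac{1-\tau x_{2i}z}{1-x_{2i-1}z},\qquad
\frac{G(z)}{F(\tau z)}=E_-(z)\prod_{i\ge1}\frac{1-\tau x_{2i-1}z}{1-x_{2i}z},
\end{equation}
where $E_\pm(z)=e^{\gamma^\pm z}\prod_j(1+\beta_j^\pm z)$ lie in $\cE$ and $(x_i)$ is a nonnegative summable sequence with $x_{i+2}\le x_i$ and $x_{i+1}\le qx_i$ for all $i$.
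\end{theorem}

We first record what Matveev's theorem says. Let $(F,G)\in\cP$. By \eqref{eq.root},
\begin{equation}\label{eq.dominate}
\psi([B])\ge t^{|B|}\psi'([B])\ge0\qquad\text{for all } B.
\end{equation}
Hence Theorem \ref{thm.matveev} gives unique factorizations
\begin{equation}\label{eq.factor}
F(z)=\frac{U(z)}{\prod_i(1-x_{2i-1}z)},\qquad G(z)=\frac{V(z)}{\prod_i(1-x_{2i}z)},
\end{equation}
with $U,V\in\cE$ and a nonnegative summable sequence satisfying $x_{i+2}\le x_i$. The function
\[ C(z)=F(z)/G(\tau z) \]
is meromorphic and has nonnegative Taylor coefficients by Lemma \ref{lem.cyclic}. We denote the inverse of its radius of convergence by $r=r(F,G)$. By Pringsheim's theorem, either $r=0$ or $1/r$ is the smallest positive pole of $C$. In particular $r\le x_1$. The inequality can be strict, since a pole of $F$ may cancel in $C$.

\subsection{Three operations on positive pairs}

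For a marked module $(M,v)=(A,v)$, put
\[ \widetilde M=\coker\begin{pmatrix}A^T\\v^T\end{pmatrix}, \]
and let $w\in\widetilde M$ be the class of the last basis vector. Then
\begin{equation}\label{eq.dual}
\widetilde M\cong\cO\oplus M/\cO v,\qquad \widetilde M/\cO w\cong M.
\end{equation}
The pair $(\widetilde M,w)$ depends only on $(M,v)$. Indeed, two presentations are related by adding identity blocks and by substitutions $(A,v)\mapsto(gAh,\,g(v+Ac))$ with $g,h$ invertible. On the transposed matrix, such a substitution is a column operation together with a row operation that fixes the last basis vector.

\begin{lemma}[Adding a pole]\label{lem.add}
If $(F,G)\in\cP$ and $x\ge\tau\, r(F,G)$, then $\big(G/(1-xz),\,F\big)\in\cP$.
\end{lemma}

\begin{proof}
As $\cP$ is closed, we may assume $x>\tau r$. For $\vp\ge0$, define a function with values in $[0,\infty]$ by
\begin{equation}\label{eq.I}
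\sI_x\vp(M,v)=\E\big[x^{|M|-|N|}q^{|N|}\vp(N,w)\big],\qquad N=\coker\begin{pmatrix}A^T&*\\v^T&*\end{pmatrix}.
\end{equation}
So $N$ is the quotient of $\widetilde M$ by a Haar random element, and it is almost surely finite. We claim that
\begin{equation}\label{eq.intertwine}
\sR_B\sI_x=q^{|B|}\,\sI_x\sL_B,\qquad \sL_B\sI_x=q^{|B|}\,\sI_x\sR_{\Gamma_{\tau x}[B]}.
\end{equation}
After reordering blocks, the two left hand sides are weighted averages of $\vp$ over the matrices
\[
\begin{pmatrix}B^T&*&*\\0&A^T&*\\0&v^T&*\end{pmatrix}\qquad\text{and}\qquad
\begin{pmatrix}B^T&0&b\\ *&A^T&*\\ *&v^T&*\end{pmatrix},
\]
respectively. Here $b$ is Haar distributed as well, and the marked vector is $(0,0,1)^T$.

In the first matrix, add Haar random multiples of the last row to the rows of the first block. The marked vector becomes $(*,0,1)^T$, while the matrix keeps its law and is independent of the new vector. This is an $\sL_B$-extension of $(N,w)$. The lengths $|M|$ and $|N|$ have both grown by $|B|$, which proves the first identity.

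In the second matrix, apply a column operation on the first and last blocks, depending only on $b$, which turns $(B^T\ b)$ into $(B'\ 0)$. Then $B'$ presents the quotient of $B$ by a uniform element, and the starred blocks remain independent and Haar distributed. The result is an $\sR_{B'}$-extension of $(N,w)$. The weight has gained the factor $x^{|B|-|B'|}q^{|B'|}=q^{|B|}(\tau x)^{|B|-|B'|}$. The second identity now follows from \eqref{eq.Gamma}.

Take $\vp=\vp_{F,G}$. At the root, $(N,w)=(\cO/s^m,1)$ with probability $(1-t)t^m$. By Lemma \ref{lem.cyclic},
\[ \sI_x\vp(\emptyset)=(1-t)\,C(\tau/x)\in(0,\infty). \]
By \eqref{eq.root} and \eqref{eq.intertwine}, $\sI_x\vp$ is then finite everywhere and is a joint eigenfunction. Its left eigenvalue has series $H_{\psi'}(tqz)/(1-xz)=G(z)/(1-xz)$, and its right eigenvalue has series $F(qz)$. Thus
\begin{equation}\label{eq.Iphi}
\sI_x\vp_{F,G}=(1-t)\,C(\tau/x)\ \vp_{G/(1-xz),\,F},
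\end{equation}
and the left hand side is nonnegative.
\end{proof}

\begin{lemma}[Removing a pole]\label{lem.remove}
If $(F,G)\in\cP$ and $r=r(F,G)>0$, then $\big(G,\,(1-rz)F\big)\in\cP$.
\end{lemma}

\begin{proof}
For $m\ge0$, let $\sJ_m\vp(M,v)=\vp(\widetilde M/\cO s^mw,\,w)$. This amounts to replacing the random column in \eqref{eq.I} by $(0,s^m)^T$ and dropping the weight. Making the same replacement in the second matrix of the previous proof shows that
\begin{equation}\label{eq.J1}
\sL_B\sJ_m=\sJ_m\sR_B.
\end{equation}
We claim that, whenever $m\ge|M|+|B|$,
\begin{equation}\label{eq.J2}
\sJ_m\sL_B\vp(M,v)=\E_{b\in B}\ \sR_{B/\cO b}\,\sJ_{m+|\cO b|}\,\vp(M,v).
\end{equation}
Let
\[ W=\coker\begin{pmatrix}B&*\\0&A^T\\0&v^T\end{pmatrix}\supset B, \]
let $w\in W$ be the last basis vector, and put $j=|\cO b|$. The two sides of \eqref{eq.J2} are the averages of $\vp$ over
\[ \big(W/\cO(s^mw+b),\,w\big)\qquad\text{and}\qquad\big(W/(\cO b+\cO s^{m+j}w),\,w\big). \]
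On the left, we have removed the random lift of the marked vector by a row operation, as before. We show that these two marked modules are isomorphic. Their quotients by $w$ are equal. Write $W=\cO\oplus W_0$ with $W_0$ finite. Since $|W_0|\le|W/\cO w|=|M|+|B|\le m$, we have $s^mw=(s^h,0)$ for a suitable generator of $\cO$ and some $h\ge m$. The second module is thus $\cO/s^{h+j}\oplus W_0/\cO b$. In the first module, $(1,0)$ has annihilator $s^{h+j}\cO$, which kills the entire module. So it spans a direct summand, with quotient $W_0/\cO b$. The modules are isomorphic, and \eqref{eq.J2} follows from the classification of marked modules.

Now let $\vp=\vp_{F,G}$ and $\Phi_z=\sum_mz^m\sJ_m\vp$ for $0<z<1/r$. Then $\Phi_z(\emptyset)=C(z)$, which tends to $\infty$ as $z\uparrow1/r$. By \eqref{eq.J1}, we have $\sL_B\Phi_z=\psi'([B])\Phi_z$. Together with \eqref{eq.root}, this gives
\[ 0\le\Phi_z(M,v)\le t^{-|M|}\psi'([M])\,C(z). \]
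Hence $\Phi_z/C(z)$ has a pointwise limit $\Phi\ge0$ along some sequence $z\uparrow1/r$, and $\Phi(\emptyset)=1$. Summing \eqref{eq.J2} over $m$ and using \eqref{eq.Gamma}, we obtain at each fixed vertex
\[ \psi([B])\,\Phi_z=\sR_{\Gamma_{1/z}[B]}\Phi_z+O(1)\qquad(z\uparrow1/r). \]
Dividing by $C(z)$ removes the error term in the limit. So $\Phi$ is a joint eigenfunction with left eigenvalue $\psi'$ and right eigenvalue $\psi\circ\Gamma_r^{-1}$. Its pair is $\big(G(qz),\,(1-qrz)F(qz)\big)$, and rescaling $z$ finishes the proof.
\end{proof}

\begin{lemma}[Adding columns]\label{lem.mix}
Let $(F,G)\in\cP$ and $E\in\cE$. Multiplying $F(z)/G(\tau z)$ by $E(z)$ and keeping $G(z)/F(\tau z)$ yields a positive pair.
\end{lemma}

\begin{proof}
For a specialization $\chi$, set $\sK_\chi\vp(M,v)=\sum_{N\subset M}\chi([N])\,\vp(M/N,v+N)$. We claim that $\sK_\chi$ maps the normalized eigenfunction for $(\psi,\psi')$ to the one for $(\chi*\psi,\chi*\psi')$.

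First let $\chi=\chi_c$. By \eqref{eq.chic}, $\sK_\chi\vp(M,v)=t^{-|M|}\E_{b\in M}(tc)^{|\cO b|}\vp(M/\cO b,v)$, so $\sK_\chi$ appends a Haar random column to the presentation matrix. Two successive column operations give
\[ \begin{pmatrix}A&*&*\\0&B&*\end{pmatrix}\ \longrightarrow\ \begin{pmatrix}A&*&*\\0&B'&0\end{pmatrix}\ \longrightarrow\ \begin{pmatrix}A'&*&0\\0&B'&0\end{pmatrix}. \]
Here $A'$ and $B'$ present the quotients of $M$ and $B$ by independent uniform elements, the remaining star is independent of both, and the marked vector is unaffected. The weight factors accordingly. Thus $\sR_B\sK_\chi=\sK_\chi\sR_f$ with $f=(\chi\otimes\id)\Delta[B]$. Exchanging the positions of $A$ and $B$ gives the same identity for $\sL$, and the claim holds for $\chi_c$.

By \eqref{eq.hall}, $\sK_{\chi_1}\sK_{\chi_2}=\sK_{\chi_1*\chi_2}$. So the claim holds for evaluations at finitely many variables. At each vertex it is a polynomial identity in finitely many $\chi(h_n)$, hence it holds for all $\chi$.

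Finally, take $H_\chi(z)=\prod_{k\ge0}E(t^kz)$. Then $\sK_\chi$ preserves positivity by Theorem \ref{thm.matveev}. The new pair is $(F(z)H_\chi(z),\,G(z)H_\chi(\tau z))$, which has the required ratios.
\end{proof}

\subsection{The classification of positive pairs}

Lemma \ref{lem.remove} only removes a pole that is visible in $C$. Combining it with Lemma \ref{lem.add} takes care of cancellations.

\begin{lemma}\label{lem.shift}
Let $(F,G)\in\cP$ be factored as in \eqref{eq.factor}. Then $x_2\le qx_1$ and $\big(G,\,(1-x_1z)F\big)\in\cP$.
\end{lemma}

\begin{proof}
By \eqref{eq.onerow} and \eqref{eq.dominate}, the coefficients of $F(z)/F(tz)$ dominate those of $G(\tau z)/G(\tau tz)$, which are nonnegative. By Theorem \ref{thm.matveev}, the radii of convergence of these series are $1/x_1$ and $1/(\tau x_2)$. This gives $x_2\le qx_1$.

If $x_1=0$, then $r=0$ and the second claim is Lemma \ref{lem.add} with $x=0$. Let $x_1>0$. We argue by induction on the number $l$ of indices $i$ with $x_{2i}=qx_1$. If $l=0$, then $G(\tau z)$ is finite and positive at $z=1/x_1$. So $r=x_1$ and Lemma \ref{lem.remove} applies.

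If $l\ge1$, then $x_2=qx_1$. Choose $y$ with $\tau x_1\le y<x_2$. By Lemma \ref{lem.add}, the pair $(G/(1-yz),F)$ is positive. For this pair $r=x_2$, since $y<x_2$ and $\tau x_1<x_2$. Lemma \ref{lem.remove} then shows that
\[ \Big(F,\ \frac{1-x_2z}{1-yz}\,G\Big)\in\cP. \]
This pair has the same $x_1$, and $l$ has dropped by one. By induction, $\big(\frac{1-x_2z}{1-yz}G,\,(1-x_1z)F\big)$ is positive. Now let $y\uparrow x_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.positive}]
Let $(F,G)\in\cP$. The operation in Lemma \ref{lem.shift} shifts the sequence $(x_i)$ by one place and exchanges $U$ and $V$. Iterating it gives $x_{i+1}\le qx_i$ for all $i$. Taking limits along even and odd numbers of iterations shows that $(U,V)$ and $(V,U)$ are positive.

Hence $E_+(z)=U(z)/V(\tau z)$ is meromorphic with nonnegative Taylor coefficients. It has no positive pole, so it is entire by Pringsheim's theorem. Every zero of $V(\tau z)$ thus cancels against a zero of $U$, and $E_+(z)=e^{\gamma^+z}\prod_j(1+\beta^+_jz)$ with summable $\beta_j^+\ge0$ and real $\gamma^+$. For $z\to+\infty$, the product over $j$ is $e^{o(z)}$ while $E_+(z)\ge1$. Therefore $\gamma^+\ge0$. The same argument applies to $E_-(z)=V(z)/U(\tau z)$, and \eqref{eq.product} follows from \eqref{eq.factor}.

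Conversely, let $E_\pm$ and $(x_i)$ be as in the theorem. The solution of \eqref{eq.product} has the form \eqref{eq.factor} with
\begin{equation}\label{eq.UV}
U(z)=\prod_{k\ge0}E_+(t^kz)E_-(\tau t^kz),\qquad V(z)=\prod_{k\ge0}E_-(t^kz)E_+(\tau t^kz).
\end{equation}
The pair $(1,1)$ is positive, since $\vp_{1,1}$ is the indicator function of the root. Apply Lemma \ref{lem.mix} with $E_-$, then Lemma \ref{lem.add} with $x=0$, which exchanges the two ratios, and then Lemma \ref{lem.mix} with $E_+$. This shows that $(U,V)\in\cP$, and $r(U,V)=0$.

Next apply Lemma \ref{lem.add} successively with $x=x_{2n},x_{2n-1},\dots,x_1$. Just before $x_i$ is used, the current pair has $r\le\max(x_{i+1},x_{i+3},\dots)=x_{i+1}\le qx_i$, so every step is allowed. We obtain \eqref{eq.factor} with the sequence cut off after $x_{2n}$. Letting $n\to\infty$ proves that $(F,G)\in\cP$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm.A} and \ref{thm.B}}\label{subsec.proofA}

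For $\omega\in T_q$, put $x_i=\alpha_i/(1-\tau)$, define $(F,G)$ by \eqref{eq.product}, and let $\vp_\omega=\vp_{F,G}$. We give $T_q$ the topology of convergence of all $\alpha_i$, all $\beta_j^\pm$ and of
\[ C'(0)=\gamma^++\sum_j\beta_j^++\sum_i(x_{2i-1}-\tau x_{2i}). \]

\begin{proof}[Proof of Theorem \ref{thm.A}]
Adding the coefficients of $z$ in the two series \eqref{eq.product} gives
\[ (1-\tau)(F'(0)+G'(0))=\sum_i(\alpha_i+\beta_i^++\beta_i^-)+\gamma^++\gamma^-. \]
By Corollary \ref{cor.ring} and Theorem \ref{thm.positive}, $\omega\mapsto\vp_\omega$ therefore maps $T_q$ onto the minimal boundary. It is injective: by \eqref{eq.factor} and \eqref{eq.UV}, the positive poles of $F$ and $G$ determine $(x_i)$, and then \eqref{eq.product} determines $E_\pm$. This uniqueness also holds if $\gamma^\pm$ are allowed to be real.

The $i$-th terms of the four nonincreasing sequences $(\alpha_{2i-1})$, $(\alpha_{2i})$, $(\beta_i^\pm)$ are at most $1/i$. So their power sums of degree at least two are continuous under coordinatewise convergence. The linear coefficients in \eqref{eq.product} are $C'(0)$ and $1-C'(0)$. Hence the coefficients of $F$ and $G$, and with them the values of $\vp_\omega$, depend continuously on $\omega$.

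It remains to see that $T_q$ is compact. Any sequence in $T_q$ has a subsequence along which the $\alpha_i$, the $\beta_j^\pm$ and $C'(0)$ converge. The limiting sequences are summable and satisfy the required inequalities. By the previous paragraph, the pairs $(F,G)$ converge to the pair given by \eqref{eq.product} with these sequences and some real $\gamma^\pm$, of total mass one. That pair is positive, so $\gamma^\pm\ge0$ by Theorem \ref{thm.positive} and uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.B}]
Lemma \ref{lem.kato} identifies $\fn_\infty$ with $\fe_\infty$ and conjugacy classes with orbits. This defines the type of $Y\in\fn_n$ and identifies the central measures on $\fn_\infty$ with those on $\X_q$. Now apply Theorem \ref{thm.A}.
\end{proof}

\begin{remark}\label{rem.examples}
The uniform measure has $\vp\equiv1$, which is a joint eigenfunction with $\psi([B])=\psi'([B])=1$. By \eqref{eq.onerow}, $H_\psi(z)=\prod_{k\ge0}(1-t^kz)^{-1}$. So this measure is ergodic, with $x_i=q^{1-i}$ and $E_\pm=1$. At the point $\alpha=(\frac1{q+1},\frac q{q+1},0,\dots)$, where $\alpha_2=q\alpha_1$, we have $\psi([B])=t^{|B|}\psi'([B])$. By \eqref{eq.root}, $v=0$ almost surely, that is, $\mu(n)=\emptyset$ for all $n$. The strictness assumption in Theorem \ref{thm.C} can therefore not be dropped.
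\end{remark}

\section{A law of large numbers for the rows}\label{sec.lln}

The lower bound in Theorem \ref{thm.C} will come from the operators $\sI_x$. For the upper bound we need an estimate on Hall--Littlewood functions.

\begin{lemma}\label{lem.tilt}
Let $\psi$ be as in Theorem \ref{thm.matveev}, let $y>0$, and let $b_i>a_i$ for $i\le k$. Define $\tilde\psi$ by replacing $a_i$ with $yb_i$ for $i\le k$. Then there is a constant $c$ such that
\[ y^{\mu_1+\dots+\mu_k}\,\psi([\mu])\le c\,e^{c\sqrt{|\mu|}}\,\tilde\psi([\mu])\qquad\text{for all }\mu. \]
\end{lemma}

\begin{proof}
We use the branching and Pieri rules \cite[III.5]{Mac95}. Both are sums over horizontal strips. For diagrams of size at most $|\mu|$, each coefficient is a product of at most $\sqrt{2|\mu|}$ factors $1-t^m$ with $m\ge1$. So it lies between $\varepsilon=(1-t)^{\sqrt{2|\mu|}}$ and $1$.

Let $\psi_i$ be $\psi$ with $a_1,\dots,a_i$ removed, and let $\bar\mu=(\mu_2,\mu_3,\dots)$. If $\mu/\rho$ is a horizontal strip of size $\mu_1-m$, then $\rho/\bar\mu$ is a horizontal strip of size $m$. Hence
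\[ \psi(Q_\mu)\le\sum_\rho a_1^{|\mu/\rho|}\psi_1(Q_\rho)\le\varepsilon^{-1}\psi_1(Q_{\bar\mu})\sum_{m=0}^{\mu_1}a_1^{\mu_1-m}\psi_1(Q_{(m)})\le c_1\varepsilon^{-1}b_1^{\mu_1}\psi_1(Q_{\bar\mu}). \]
The last step uses that the series \eqref{eq.onerow} for $\psi_1$ converges at $z=1/b_1$. Iterating $k$ times gives
\[ \psi(Q_\mu)\le c_k\varepsilon^{-k}\,b_1^{\mu_1}\cdots b_k^{\mu_k}\,\psi_k(Q_{(\mu_{k+1},\mu_{k+2},\dots)}). \]
Keeping only the term $\rho=\bar\mu$ in each of $k$ branching steps gives
\[ \tilde\psi(Q_\mu)\ge\varepsilon^k\,(yb_1)^{\mu_1}\cdots(yb_k)^{\mu_k}\,\psi_k(Q_{(\mu_{k+1},\mu_{k+2},\dots)}). \]
The two bounds imply the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.C}]
Write $\kappa_n=(\mu(n),\nu(n))$ and $\sigma_K=\alpha_1+\dots+\alpha_K$. We show that for every $K$ and all $y$ close to $1$,
\begin{equation}\label{eq.moment}
\limsup_{n\to\infty}\ \big(\E\,y^{S_K(\kappa_n)}\big)^{1/n}\le1+(y-1)\sigma_K .
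\end{equation}
By Markov's inequality, $\bP(|S_K(\kappa_n)/n-\sigma_K|>\eta)$ then decays exponentially for each $\eta>0$, and the Borel--Cantelli lemma proves the theorem. Note that $\E\,y^{S_K(\kappa_n)}=D^n(y^{S_K}\vp_\omega)(\emptyset)$.

Let $y\ge1$ and $p=q/(q+1)$. Theorem \ref{thm.split}, \eqref{eq.dlambda} and Lemma \ref{lem.free} give
\[ \E\,y^{S_K(\kappa_n)}\le\sum_{|\mu|+|\nu|=n}\binom n{|\mu|}p^{|\mu|}(1-p)^{|\nu|}d_\mu d_\nu\;y^{S_K(\mu,\nu)}\,\psi([\mu])\,\psi'([\nu]). \]
Apply Lemma \ref{lem.tilt} to $\psi$ with $k=\lceil K/2\rceil$ and to $\psi'$ with $k=\lfloor K/2\rfloor$. The sum is then at most
\[ e^{O(\sqrt n)}\big(p\,\tilde\psi([\Box])+(1-p)\,\tilde\psi'([\Box])\big)^n. \]
As $b_i\downarrow a_i$ in both applications, the base tends to $1+(y-1)\sigma_K$. This proves \eqref{eq.moment} for $y\ge1$.

Let $y\le1$. Since $S_K$ increases with $K$, we may assume $\alpha_K>0$. Then $x_{i+1}<qyx_i$ for all $i\le K$ once $y$ is close to $1$. Let $\vp^{(K)}\ge0$ be the eigenfunction obtained from $\vp_\omega$ by applying Lemma \ref{lem.shift} $K$ times. Let $\vp_y$ be the eigenfunction obtained from $\vp_\omega$ by multiplying $x_1,\dots,x_K$ by $y$ in \eqref{eq.factor}. By \eqref{eq.Iphi}, there is a constant $c_y\in(0,\infty)$ with
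\[ \vp_y=c_y\,\sI_{yx_1}\cdots\sI_{yx_K}\vp^{(K)}. \]
At $(M,v)$, the right hand side is an average over random marked modules $N_1,\dots,N_K$, each obtained from its predecessor as in \eqref{eq.I}. The integrand depends on $y$ only through the factor $y^{|M|-|N_K|}$.

Put $\bar S_i=|M|-S_i$. Then $\bar S_{2k}$ and $\bar S_{2k+1}$ are the smallest lengths of a quotient by $k$ elements of $M$ and of $M/\cO v$, respectively. As $N$ is a quotient of $\widetilde M$ by one element, \eqref{eq.dual} gives $\bar S_i(N,w)\ge\bar S_{i+1}(M,v)$ for all $i$. Consequently $|N_K|\ge\bar S_K(M,v)$, that is, $|M|-|N_K|\le S_K(M,v)$. It follows that $y^{S_K}\vp_\omega\le(c_1/c_y)\vp_y$. By \eqref{eq.Deigen},
\[ \E\,y^{S_K(\kappa_n)}\le\frac{c_1}{c_y}\,D^n\vp_y(\emptyset)=\frac{c_1}{c_y}\big(1+(y-1)\sigma_K\big)^n, \]
which completes the proof of \eqref{eq.moment}.
\end{proof}

For odd $q$, a nilpotent class in $\mathfrak{sp}_{2n}(\F_q)$ carries quadratic forms in addition to its Jordan type, and we know of no analogue of Theorem \ref{thm.split}.

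\begin{oproblem}
Classify all ergodic central measures on $\fn_\infty$ for odd $q$, and solve the corresponding problem for the orthogonal Lie algebras.
\end{oproblem}

\begin{thebibliography}{ASW52}\small

\bibitem[AH08]{AH08} P.~N. Achar and A.~Henderson, Orbit closures in the enhanced nilpotent cone. \emph{Adv. Math.} 219 (2008).

\bibitem[ASW52]{ASW52} M.~Aissen, I.~J. Schoenberg and A.~M. Whitney, On the generating functions of totally positive sequences I. \emph{J. Analyse Math.} 2 (1952).

\bibitem[Bo99]{Bo99} A.~Borodin, The law of large numbers and the central limit theorem for the Jordan normal form of large triangular matrices over a finite field. \emph{J. Math. Sci.} 96 (1999).

\bibitem[BO16]{BO16} A.~Borodin and G.~Olshanski, \emph{Representations of the infinite symmetric group}. Cambridge University Press, 2016.

\bibitem[BP15]{BP15} A.~Bufetov and L.~Petrov, Law of large numbers for infinite random matrices over a finite field. \emph{Selecta Math.} 21 (2015).

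\bibitem[CO22]{CO22} C.~Cuenca and G.~Olshanski, Infinite-dimensional groups over finite fields and Hall--Littlewood symmetric functions. \emph{Adv. Math.} 395 (2022), 108087.

\bibitem[CO26]{CO26} C.~Cuenca and G.~Olshanski, Hall--Littlewood-positive harmonic functionals on the algebra of symmetric functions. arXiv:2604.04824.

\bibitem[FGT09]{FGT09} M.~Finkelberg, V.~Ginzburg and R.~Travkin, Mirabolic affine Grassmannian and character sheaves. \emph{Selecta Math.} 14 (2009).

\bibitem[GKV14]{GKV14} V.~Gorin, S.~Kerov and A.~Vershik, Finite traces and representations of the group of infinite matrices over a finite field. \emph{Adv. Math.} 254 (2014).

\bibitem[Ka09]{Ka09} S.~Kato, An exotic Deligne--Langlands correspondence for symplectic groups. \emph{Duke Math. J.} 148 (2009).

\bibitem[Ka11]{Ka11} S.~Kato, Deformations of nilpotent cones and Springer correspondences. \emph{Amer. J. Math.} 133 (2011).

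\bibitem[Ki19]{Ki19} D.~Kim, On total Springer representations for the symplectic Lie algebra in characteristic 2 and the exotic case. arXiv:1909.01901.

\bibitem[Mac95]{Mac95} I.~G. Macdonald, \emph{Symmetric functions and Hall polynomials}, second edition. Oxford University Press, 1995.

\bibitem[Mat19]{Mat19} K.~Matveev, Macdonald-positive specializations of the algebra of symmetric functions: Proof of the Kerov conjecture. \emph{Ann. of Math.} 189 (2019).

\bibitem[Ri94]{Ri94} C.~Riedtmann, Lie algebras generated by indecomposables. \emph{J. Algebra} 170 (1994).

\bibitem[SS14]{SS14} T.~Shoji and K.~Sorlin, Exotic symmetric space over a finite field, II. \emph{Transform. Groups} 19 (2014).

\bibitem[Th64]{Th64} E.~Thoma, Die unzerlegbaren, positiv-definiten Klassenfunktionen der abz\"ahlbar unendlichen, symmetrischen Gruppe. \emph{Math. Z.} 85 (1964).

\bibitem[Tr09]{Tr09} R.~Travkin, Mirabolic Robinson--Schensted--Knuth correspondence. \emph{Selecta Math.} 14 (2009).

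\bibitem[VP21]{VP21} R.~Van Peski, Limits and fluctuations of $p$-adic random matrix products. \emph{Selecta Math.} 27 (2021).

\bibitem[VK07]{VK07} A.~Vershik and S.~Kerov, Four drafts on the representation theory of the group of infinite matrices over a finite field. \emph{J. Math. Sci.} 147 (2007).

\bibitem[VN06]{VN06} A.~Vershik and P.~Nikitin, Traces on infinite-dimensional Brauer algebras. \emph{Funct. Anal. Appl.} 40 (2006).

\bibitem[Wa20]{Wa20} J.~Wahl, Traces on diagram algebras II: Centralizer algebras of easy groups and new variations of the Young graph. arXiv:2009.08181.

\end{thebibliography}

\end{document}
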